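\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cw}{C_{\rm weak}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title{Compressible flows with stochastic forcing:\\ a short existence proof}
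\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feireisl, Maslowski and Novotn\'y on the existence of weak solutions to the barotropic Navier--Stokes system with a random force that is rough in time. The hypotheses and the conclusion are unchanged. The compactness argument works with one function of the density, $\min\{\sqrt{\varrho},k\}$, and shows directly that its variance is $O(k^{3/2-\gamma})$. It dispenses with the Div--Curl lemma, Coifman--Meyer estimates, the oscillation defect measure, and the functional $\varrho\log\varrho$.
\end{abstract}

\section{Problem formulation}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $Q=(0,T)\times\Omega$. The density $\vr$ and the velocity $\vu$ of a viscous barotropic fluid, forced by the increments of a random field $\vw$, formally obey
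\begin{gather}
{\rm d}\vr+\Div(\vr\vu)\,{\rm d}t=0,\label{p1}\\
{\rm d}(\vr\vu)+\big(\Div(\vr\vu\otimes\vu)+\nabla p(\vr)-\Div\St(\nabla\vu)\big)\,{\rm d}t=\vr\,{\rm d}\vw,\label{p2}\\
\vu|_{\partial\Omega}=0,\qquad \vr(0)=\vr_0,\qquad(\vr\vu)(0)=\vm_0.\label{p3}
\end{gather}
Here $\St(\nabla\vu)=\nu(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I)+\eta\Div\vu\,\mathbb I$ with $\nu>0$, $\eta\ge0$. The pressure $p\in C[0,\infty)\cap C^2(0,\infty)$ satisfies
\begin{equation}\label{press}
p(0)=0,\qquad p'(y)>0\ \text{ for }y>0,\qquad \lim_{y\to\infty}\frac{p'(y)}{y^{\gamma-1}}=p_\infty>0,\qquad\gamma>\frac32 .
\end{equation}
The paths of $\vw$ are bounded and Lipschitz in $x$, with no regularity in $t$.

For bounded deterministic forces, weak solutions were constructed by Lions \cite{L} and, in the range $\gamma>3/2$, by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Feireisl, Maslowski and Novotn\'y \cite{FMN} solved (\ref{p1}--\ref{p3}) path by path and made a measurable selection, as Bensoussan and Temam \cite{BT} had done for incompressible fluids. Later work on multiplicative noise, such as Breit and Hofmanov\'a \cite{BH} and Smith \cite{S}, produces martingale solutions, for which the probability space is not prescribed.

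The difficult point is the strong convergence of approximate densities. The standard argument, due to Feireisl \cite{F01} and used in \cite{FNP,FMN}, has four stages. Commutator lemmas give the weak continuity of the effective viscous flux. This yields a bound on the oscillation defect measure in $L^{\gamma+1}$. That bound is used to renormalize the limit equation of continuity. Finally, truncations of $\vr\log\vr$ are compared. The alternative method of Bresch and Jabin \cite{BJ} requires $\gamma\ge9/5$, see \cite{CMZ}. The recent deterministic results of Hong, Peng and Zhu \cite{HPZ}, Liu and Zhang \cite{LZ}, and Yu \cite{Y} reach smaller exponents, which we do not attempt. They too rely on renormalizing the limit equation or on truncated entropies.

\subsection{Weak formulation}\label{wf}

We write $L^aL^b$ for $L^a(0,T;L^b(\Omega))$, omit the measures in integrals, and extend functions by zero outside $\Omega$. Put
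\[
\cH=L^2(0,T;W^{1,2}_0(\Omega;\R^3)),\qquad \cY=C([0,T];L^1(\Omega))\times\cH,\qquad r=\frac{2\gamma}{\gamma+1}.
\]
The paths of $\vw$ lie in $L^\infty_{\rm weak}(0,T;W^{1,\infty}_0(\Omega;\R^3))$, that is, $\vw\in\cH$ and
\[
\|\vw\|_*:=\operatorname*{ess\,sup}_{t\in(0,T)}\|\vw(t)\|_{W^{1,\infty}(\Omega)}<\infty .
\]
The energy of the initial data is
\[
\mathcal E(\vr_0,\vm_0)=\int_\Omega\Big(\frac{|\vm_0|^2}{2\vr_0}+P(\vr_0)\Big),\qquad P(y)=y\int_1^y\frac{p(s)}{s^2}\,{\rm d}s,\quad P(0)=0 .
\]
Where $\vr_0=0$, the quotient is $0$ if $\vm_0=0$ and $+\infty$ otherwise.

A pair $(\vr,\vu)\in\cY$ is a \emph{weak solution} for a given path $\vw$ if the following conditions hold, with
\[
\vm=\vr(\vu-\vw),\qquad \vf=\vr(\vu\cdot\nabla)\vw .
\]
\begin{enumerate}
\item \textsc{Equation of continuity.} We have $0\le\vr\in L^\infty L^\gamma$, and
\begin{equation}\label{C}
\int_\Omega\big(B(\vr(\tau))-B(\vr_0)\big)\varphi=\int_0^\tau\!\!\int_\Omega\Big(B(\vr)\vu\cdot\nabla\varphi+\big(B(\vr)-\vr B'(\vr)\big)\varphi\Div\vu\Big)
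\end{equation}
for $\tau\in[0,T]$, $\varphi\in C^1(\overline\Omega)$, and $B(y)=y+b(y)$ with $b\in C^\infty_c[0,\infty)$.

\item \textsc{Momentum equation.} We have $\vr\vu\in L^\infty L^r$, $\vm\in\Cw([0,T];L^r)$, and $p(\vr)\in L^\infty L^1\cap L^q(Q)$ for some $q>1$. For $\tau\in[0,T]$ and $\varphi\in C_c^\infty(\Omega;\R^3)$,
\begin{equation}\label{M}
\int_\Omega(\vm(\tau)-\vm_0)\cdot\varphi=\int_0^\tau\!\!\int_\Omega\Big(\vm\cdot(\vu\cdot\nabla)\varphi+p(\vr)\Div\varphi-\St(\nabla\vu):\nabla\varphi-\vf\cdot\varphi\Big).
\end{equation}

\item \textsc{Energy inequality.} Let $E(t)=\int_\Omega(\frac12\vr|\vu-\vw|^2+P(\vr))(t)$ for $t>0$, and $E(0)=\mathcal E(\vr_0,\vm_0)$. For all $s\le\tau$ in a subset of $[0,T]$ that has full measure and contains $0$,
\begin{equation}\label{E}
\begin{split}
E(\tau)&+\int_s^\tau\!\!\int_\Omega\St(\nabla\vu):\nabla\vu\\
&\le E(s)+\int_s^\tau\!\!\int_\Omega\Big(\St(\nabla\vu):\nabla\vw-p(\vr)\Div\vw-\vm\cdot(\vu\cdot\nabla)\vw\Big).
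\end{split}
\end{equation}
\end{enumerate}

\begin{Remark}
This is the definition of \cite[Sections 1.1 and 2]{FMN}, with the terms regrouped by means of
\begin{align*}
\vm\cdot(\vu\cdot\nabla)\varphi-\vf\cdot\varphi&=\vr\vu\otimes\vu:\nabla\varphi-\vr\vu\cdot\nabla(\vw\cdot\varphi),\\
\vm\cdot(\vu\cdot\nabla)\vw&=\vr\vu\otimes\vu:\nabla\vw-\tfrac12\vr\vu\cdot\nabla|\vw|^2 .
\end{align*}
\end{Remark}

\subsection{Main results}

We prove that random data $(\vr_0,\vm_0,\vw)$ admit a weak solution that is a random variable in $\cY$. This is \cite[Theorem 4.1]{FMN}, stated below as Theorem \ref{main}. As in \cite{FMN}, we mollify $\vw$ in time, pass to the limit, and select. The simplification lies in the passage to the limit, which in \cite{FMN} consists of the four stages above and an additional commutator estimate for the terms containing $\vw$. We use two observations instead.

\begin{itemize}
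\item Let $z$ be the weak limit of $z_n=\min\{\sqrt{\vr_n},k\}$. Subtracting the $L^2$ balances of the bounded functions $z_n$ and $z$ leads to
\[
\limsup_{n\to\infty}\|z_n(\tau)-z(\tau)\|^2_{L^2(\Omega)}\le Ck^{3/2-\gamma}\qquad\text{for every }\tau .
\]
This one estimate replaces the last three stages. The renormalized equation for the limit and its continuity in time follow from it.

\item The effective viscous flux is handled by one test function, and the limit momentum equation is not needed. The only commutator involves a \emph{fixed} velocity, and it tends to zero by dominated convergence. The force contributes no commutator.
\end{itemize}

Several ingredients are known. The flux identity, its connection with a commutator, and the use of fractional powers of the density are due to Lions \cite{L}. Using the identity to control the oscillations of a truncated density is Feireisl's idea \cite{F01}; variances of the usual truncations appear in \cite{LZ,Y}. The pressure estimate follows Feireisl and Petzeltov\'a \cite{FP}. We have not seen the argument of Section \ref{var} elsewhere.

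From fluid mechanics we quote only the existence theorem for \emph{bounded} forces, which is also the starting point of \cite{FMN}. No step of its proof is invoked. We also quote the standard properties of the Bogovskii operator and of the Newtonian potential, the DiPerna--Lions lemma for bounded functions, and the Jankov--von Neumann selection theorem. Each is stated where it is used.

Section \ref{s} contains the compactness argument. Section \ref{e} gives existence for a fixed path, Section \ref{ps} treats random data, and Section \ref{a} treats L\'evy noise.

\section{Weak sequential stability}\label{s}

It is convenient to let $E(0)$ in (\ref{E}) be any prescribed number $e$. We then speak of a weak solution with the data
\[
(\vr_0,\vm_0,e,\vw)\in\cZ:=L^\gamma(\Omega)\times L^r(\Omega;\R^3)\times\R\times\cH .
\]

\begin{Proposition}\label{stab}
Let $(\vr_n,\vu_n)$ be weak solutions whose data satisfy
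\[
(\vr_{0,n},\vm_{0,n},e_n,\vw_n)\to(\vr_0,\vm_0,e,\vw)\ \text{ in }\cZ,\qquad\sup_n\|\vw_n\|_*<\infty .
\]
Then there is a weak solution $(\vr,\vu)$ with the data $(\vr_0,\vm_0,e,\vw)$ such that, along a subsequence, $\vr_n(t)\to\vr(t)$ in $L^1(\Omega)$ for every $t\in[0,T]$, and $\vu_n\to\vu$ weakly in $\cH$.
\end{Proposition}

The proof occupies this section. We pass to subsequences without relabelling and write
\[
p_n=p(\vr_n),\qquad d_n=\Div\vu_n,\qquad\lambda=\tfrac43\nu+\eta .
\]
The constants $C,c>0$ do not depend on $n$, on time, or on the level $k$ introduced below. Since $\gamma>3/2$, the conjugate exponent $r'$ lies in $(2,6)$, and we define $\ell\in(3,\infty)$ by
\[
\frac1\ell+\frac16=\frac1{r'} .
\]
Note that $\nabla\vw_n\to\nabla\vw$ in $L^a(Q)$ for all $a<\infty$, and that $\|\vw\|_*\le\sup_n\|\vw_n\|_*$.

\subsection{Uniform bounds and weak limits}

For $\mathbf v,\varphi\in W^{1,2}_0(\Omega;\R^3)$, integration by parts gives
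\begin{equation}\label{visc}
\int_\Omega\St(\nabla\mathbf v):\nabla\varphi=\int_\Omega\big(\lambda\Div\mathbf v\Div\varphi+\nu\curl\mathbf v\cdot\curl\varphi\big).
\end{equation}
For $\varphi=\mathbf v$ this is at least $\nu\|\nabla\mathbf v\|_{L^2}^2$. By (\ref{press}), the continuous functions $p$ and $P$ lie between $cy^\gamma-C$ and $Cy^\gamma+C$. Hence the spatial integral on the right of (\ref{E}) is at most $\frac\nu2\|\nabla\vu_n\|_{L^2}^2+C(C+E_n)$, and Gronwall's lemma yields
\begin{equation}\label{bounds}
\sup_t\|\vr_n(t)\|_{L^\gamma}+\|\sqrt{\vr_n}\vu_n\|_{L^\infty L^2}+\|\vu_n\|_{\cH}\le C .
\end{equation}
Thus $\vr_n\vu_n$, $\vm_n$ and $\vf_n$ are bounded in $L^\infty L^r$. As $\cH\subset L^2L^6$, the products $\vm_n\otimes\vu_n$ are bounded in $L^2L^{\ell'}\subset L^{\ell'}(Q)$. By (\ref{C}), (\ref{M}) and the Arzel\`a--Ascoli theorem,
\[
\vr_n\to\vr\ \text{ in }\Cw([0,T];L^\gamma),\qquad\vm_n\to\vm\ \text{ in }\Cw([0,T];L^r),\qquad\vu_n\to\vu\ \text{ weakly in }\cH .
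\]

Products are handled by the usual rule. If $F_n\to F$ in $\Cw([0,T];L^a)$ with $a>6/5$, and $v_n\to v$ weakly in $L^2(0,T;W^{1,2}(\Omega))$, then
\begin{equation}\label{prod}
\int_Q\psi F_nv_n\to\int_Q\psi Fv\qquad\text{for all }\psi\in C^1(\overline Q).
\end{equation}
Indeed, $L^a(\Omega)$ embeds compactly in $W^{1,2}(\Omega)^*$, so $F_n\to F$ strongly in $L^2(0,T;W^{1,2}(\Omega)^*)$. It follows that $\vm=\vr(\vu-\vw)$, and that $\vr_n\vu_n$, $\vm_n\otimes\vu_n$ and $\vf_n$ converge weakly to $\vr\vu$, $\vm\otimes\vu$ and $\vf=\vr(\vu\cdot\nabla)\vw$. Moreover,
\begin{equation}\label{vel}
\int_Q\vr_n|\vu_n-\vu|^2=\int_Q\vm_n\cdot(\vu_n-\vu)+\int_Q\vr_n(\vu_n-\vu)\cdot(\vw_n-\vu)\to0 .
\end{equation}
The first integral on the right is covered by (\ref{prod}). In the second, $\vr_n(\vu_n-\vu)\to0$ weakly in $L^2L^{6/5}$ by (\ref{bounds}) and (\ref{prod}), while $\vw_n-\vu$ converges strongly in $L^2L^6$.

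\subsection{Pressure estimates}

For $k\ge1$ set
\[
z_n=\min\{\sqrt{\vr_n},k\},\qquad\chi_n=\mathbf 1_{\{\vr_n>k^2\}} .
\]
One-sided mollification and cut-offs near $0$ and $\infty$ give $b_j\in C_c^\infty[0,\infty)$ such that $b_j(y)\to\min\{\sqrt y,k\}$ and $yb_j'(y)\to\frac12\sqrt y\,\mathbf 1_{\{y\le k^2\}}$, boundedly and at every point. So (\ref{C}) implies
\begin{equation}\label{zn}
\partial_tz_n+\Div(z_n\vu_n)=g_n:=\tfrac12(z_n+k\chi_n)d_n\qquad\text{in }\mathcal D'((0,T)\times\R^3).
\end{equation}
We use the momentum equation in the form
\begin{equation}\label{test}
\int_Q\big(p_n\Div\varphi-\St(\nabla\vu_n):\nabla\varphi\big)=\int_Q\big(\vf_n\cdot\varphi-\vm_n\cdot(\partial_t+\vu_n\cdot\nabla)\varphi\big).
\end{equation}
Each $p_n$ belongs to some $L^q(Q)$ with $q>1$. By density, (\ref{test}) therefore holds whenever $\varphi$ vanishes for $t$ near $0$ and $T$, $\varphi\in L^a(0,T;W_0^{1,a})$ for all $a<\infty$, and $\partial_t\varphi\in L^2L^{r'}$.

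On a bounded Lipschitz domain, the Bogovskii operator $\cB$ has the following properties for every $1<a<\infty$, see \cite[Theorem 10.11]{FN}. It is linear and bounded from $L^a$ to $W^{1,a}_0$, it satisfies $\Div\cB v=v-|\Omega|^{-1}\int_\Omega v$, and $\cB\Div$ extends from $C_c^\infty(\Omega;\R^3)$ to a bounded operator on $L^a$. By the last property, the adjoint $\cB^*$ maps $L^2$ into $W^{1,2}(\Omega)$. Its values are thus admissible test functions in (\ref{zn}), and
\[
\partial_t\cB z_n=\cB g_n-(\cB\Div)(z_n\vu_n).
\]
We have $|g_n|\le z_n|d_n|$, and $W^{1,a}\subset L^{r'}$ for $\frac1a=\frac12+\frac1\ell$. H\"older's and Sobolev's inequalities give
\[
\|\cB z_n\|_{L^\infty(Q)}+\|\nabla\cB z_n\|_{L^\infty L^\ell}+\|(\partial_t+\vu_n\cdot\nabla)\cB z_n\|_{L^2L^{r'}}\le C\|z_n\|_{L^\infty L^\ell}\le Ck^{1-2/\ell},
\]
where the last step uses $z_n^\ell\le k^{\ell-2}\vr_n$.

Take $\varphi=\psi(t)\cB z_n$ in (\ref{test}), and let $0\le\psi\in C_c^\infty(0,T)$ increase to $1$ with $\|\psi'\|_{L^1}\le2$. We obtain $\int_Qp_nz_n\le Ck^{1-2/\ell}$. With $y=k^2$, this implies
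\[
\int_{\{\vr_n>y\}}p_n\le Cy^{-1/\ell}\qquad\text{for all }y\ge1 .
\]
Multiplying by $y^{\theta-1}$, where $\theta=1/(2\ell)$, and integrating over $y>1$, we find $\int_Qp_n\vr_n^\theta\le C$. Hence
\begin{equation}\label{pq}
\|p_n\|_{L^q(Q)}+\|P(\vr_n)\|_{L^q(Q)}\le C,\qquad q=1+\theta/\gamma\in(1,2).
\end{equation}

\subsection{Strong convergence of the densities}

By (\ref{zn}) and a diagonal argument, we may assume that for every integer $k\ge1$
\[
z_n\to z\ \text{ in }\Cw([0,T];L^2),\qquad g_n\to g\ \text{ weakly in }L^2(Q).
\]
The limits depend on $k$. We have $0\le z\le k$, and $z_n(0)\to z(0)$ strongly in $L^2(\Omega)$ because $\vr_{0,n}\to\vr_0$. By (\ref{prod}),
\begin{equation}\label{z}
\partial_tz+\Div(z\vu)=g\qquad\text{in }\mathcal D'((0,T)\times\R^3).
\end{equation}
Put $\zeta_n=z_n-z$. Then $|\zeta_n|\le k$, and $\zeta_n(t)\to0$ weakly-$*$ in $L^\infty(\Omega)$ for every $t$. Below, $o(1)$ refers to $n\to\infty$ with $k$ fixed.

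\subsubsection{The effective viscous flux}

\begin{Lemma}\label{flux}
For fixed $k$ and every $\psi\in L^\infty(Q)$, we have $\int_Q\psi\,\zeta_n(p_n-\lambda d_n)\to0$.
\end{Lemma}

\begin{proof}
By (\ref{bounds}) and (\ref{pq}), $\zeta_n(p_n-\lambda d_n)$ is bounded in $L^q(Q)$. So we may assume $\psi\in C_c^\infty(Q)$.

Let $K(x)=x/(4\pi|x|^3)$ be the kernel of $\nabla\Delta^{-1}$. By the Calder\'on--Zygmund theorem \cite[Chapters II, III]{St}, convolution with $K$ maps $L^a(\Omega)$ boundedly into $W^{1,a}(\Omega)$ for $1<a<\infty$, and $\partial_j(K*v)={\rm p.v.}\,(\partial_jK)*v+\frac13v\,\mathbf e_j$. Set $\phi_n=K*\zeta_n$. Then $\Div\phi_n=\zeta_n$, $\curl\phi_n=0$, and $\nabla\phi_n$ is bounded in $L^a(Q)$ for all $a<\infty$. Since $K$ is locally integrable, $\phi_n\to0$ pointwise and boundedly, hence in $L^a(Q)$ for all $a<\infty$. By (\ref{zn}) and (\ref{z}), $\partial_t\phi_n\in L^2L^6$.

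Take $\varphi=\psi\phi_n$ in (\ref{test}) and use (\ref{visc}). All terms in which $\phi_n$ is not differentiated tend to zero, so
\[
\int_Q\psi\,\zeta_n(p_n-\lambda d_n)=-\int_Q\psi\,\vm_n\cdot(\partial_t+\vu_n\cdot\nabla)\phi_n+o(1).
\]
On the right we may replace $\vu_n$ by $\vu$. Indeed, $\vm_n\otimes(\vu_n-\vu)$ tends to zero in $L^1(Q)$ by (\ref{vel}) and is bounded in $L^{\ell'}(Q)$, so it tends to zero in $L^a(Q)$ for some $a>1$. Subtracting (\ref{z}) from (\ref{zn}), we get
\begin{equation}\label{mat}
(\partial_t+\vu\cdot\nabla)\phi_n=K*(g_n-g)-\sum_j\partial_j\Big(K*\big(z_n(\vu_n-\vu)_j\big)\Big)+\mathbf c_n,
\end{equation}
where
\[
\mathbf c_n(t,x)={\rm p.v.}\int_\Omega\sum_j\big(u_j(t,x)-u_j(t,y)\big)\,\partial_jK(x-y)\,\zeta_n(t,y)\,{\rm d}y .
\]
The first term on the right of (\ref{mat}) tends to zero weakly in $L^2(0,T;W^{1,2}(\Omega))$, so its integral against $\psi\vm_n$ tends to zero by (\ref{prod}). It remains to show that the other two terms tend to zero in $L^2L^{r'}$.

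Since $z_n\le\sqrt{\vr_n}$, the fields $z_n(\vu_n-\vu)$ tend to zero in $L^2L^2$ by (\ref{vel}). They are bounded in $L^2L^6$, so they tend to zero in $L^2L^{r'}$. The same then holds for the second term.

For the third term, interpolation between $L^2$ and $L^6$ gives
\[
\|\vu(t,\cdot+\xi)-\vu(t,\cdot)\|_{L^{r'}(\R^3)}\le C|\xi|^{3/\ell}\|\nabla\vu(t)\|_{L^2}.
\]
As $|\xi|^{3/\ell-3}$ is locally integrable, Minkowski's inequality shows that
\[
h(t,x):=\int_\Omega\frac{|\vu(t,x)-\vu(t,y)|}{|x-y|^3}\,{\rm d}y\quad\text{belongs to }L^2L^{r'} .
\]
Wherever $h(t,x)$ is finite, $\mathbf c_n(t,x)$ is the integral of $\zeta_n(t)$ against a fixed function in $L^1(\Omega)$, and so it tends to zero. Since $|\mathbf c_n|\le Ckh$, dominated convergence gives $\mathbf c_n\to0$ in $L^2L^{r'}$.
\end{proof}

\subsubsection{The variance of the truncated square root}\label{var}

We use the DiPerna--Lions lemma in the following form. If a bounded function $z\in\Cw([0,T];L^2)$ solves (\ref{z}) with $\vu\in\cH$ and $g\in L^2(Q)$, then, for every $\tau\in[0,T]$,
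\begin{equation}\label{DL}
\|z(\tau)\|_{L^2}^2=\|z(0)\|_{L^2}^2+\int_0^\tau\!\!\int_\Omega(2zg-z^2\Div\vu).
\end{equation}
In particular, $z\in C([0,T];L^2)$. To see (\ref{DL}), note that the spatial mollification $z_\varepsilon$ solves (\ref{z}) up to an error that tends to zero in $L^1$ \cite[Lemma II.1]{DL}, and multiply by $2z_\varepsilon$.

Apply (\ref{DL}) to $z_n$ and to $z$. For $z_n$ the integrand is $k^2\chi_nd_n$. For $z$ we may replace $g$ and $\Div\vu$ by $g_n$ and $d_n$ at the cost of $o(1)$, and the integrand becomes $(z\zeta_n+kz\chi_n)d_n$. Since $\|\zeta_n(\tau)\|_{L^2}^2=\|z_n(\tau)\|_{L^2}^2-\|z(\tau)\|_{L^2}^2+o(1)$, subtraction gives
\begin{equation}\label{key}
\|\zeta_n(\tau)\|_{L^2}^2+\int_0^\tau\!\!\int_\Omega z\,\zeta_nd_n=\int_0^\tau\!\!\int_\Omega k(k-z)\chi_nd_n+o(1).
\end{equation}

Both integrals are controlled by
\[
D_n:=\zeta_n\big(p(\vr_n)-p(z^2)\big)\ge0 .
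\]
The sign holds because both factors are nondecreasing in $\vr_n$ and vanish at $\vr_n=z^2$. As $p(z^2)$ is bounded and independent of $n$, Lemma \ref{flux} says that
\begin{equation}\label{D}
\int_Q\psi D_n=\lambda\int_Q\psi\,\zeta_nd_n+o(1)\qquad\text{for all }\psi\in L^\infty(Q).
\end{equation}
The choice $\psi=z\mathbf 1_{\{t<\tau\}}$ shows that the integral on the left of (\ref{key}) has a nonnegative lower limit. The choice $\psi=1$ gives
\[
\limsup_{n\to\infty}\int_QD_n\le C
\]
with $C$ \emph{independent of $k$}. Indeed, $z_n^2\le\vr_n$, so the $L^2$ norms of $z_n$, $z$ and $\zeta_n$ are controlled by the mass alone.

By (\ref{press}), $p'(y)\ge cy^{\gamma-1}$ for $y\ge1/4$. On the set $\{\vr_n>k^2\}$ we have $\zeta_n=k-z$, and therefore
\[
D_n\ge(k-z)\int_{(k+z)/2}^k2s\,p'(s^2)\,{\rm d}s\ge c\,k^{2\gamma-1}(k-z)^2 .
\]
Thus $\|k(k-z)\chi_n\|_{L^2(Q)}^2\le Ck^{3-2\gamma}\int_QD_n$. The Cauchy--Schwarz inequality in (\ref{key}) now yields
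\begin{equation}\label{variance}
\limsup_{n\to\infty}\|z_n(\tau)-z(\tau)\|_{L^2}^2\le Ck^{3/2-\gamma}\qquad\text{for all }\tau\in[0,T].
\end{equation}

By (\ref{bounds}), $\|\sqrt{\vr_n(\tau)}-z_n(\tau)\|_{L^2}^2\le\int_\Omega(\vr_n\chi_n)(\tau)\le Ck^{2-2\gamma}$. So (\ref{variance}) remains true with $\sqrt{\vr_n}$ in place of $z_n$. Since $k$ is arbitrary and $\gamma>3/2$, the sequence $\sqrt{\vr_n(\tau)}$ is Cauchy in $L^2(\Omega)$. Consequently,
\begin{equation}\label{strong}
\vr_n(\tau)\to\vr(\tau)\ \text{ in }L^1(\Omega)\qquad\text{for every }\tau\in[0,T].
\end{equation}
The same estimate shows that $\sqrt\vr$ is the uniform limit, as $k\to\infty$, of the functions $z\in C([0,T];L^2)$. Hence $\vr\in C([0,T];L^1(\Omega))$.

\subsection{Conclusion}

By (\ref{strong}), $\vr_n\to\vr$ in $L^1(Q)$. By (\ref{pq}), $p_n\to p(\vr)$ and $P(\vr_n)\to P(\vr)$ in $L^1(Q)$ and weakly in $L^q(Q)$. Bounded continuous functions of $\vr_n$ converge in $L^2(Q)$. Thus $(\vr,\vu)$ has the required integrability, and (\ref{C}) and (\ref{M}) pass to the limit.

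Next, $\sqrt{\vr_n}(\vu_n-\vw_n)\to\sqrt\vr(\vu-\vw)$ in $L^2(Q)$. This follows from (\ref{vel}), from $\vw_n\to\vw$ in $L^2L^6$, and from
\[
\int_Q|\sqrt{\vr_n}-\sqrt\vr|^2|\vu-\vw|^2\le\int_0^T\|\vr_n-\vr\|_{L^{3/2}}\|\vu-\vw\|_{L^6}^2\to0,
\]
where we used (\ref{bounds}), (\ref{strong}) and dominated convergence. Hence $E_n\to E$ in $L^1(0,T)$, and almost everywhere along a subsequence. Also $E_n(0)=e_n\to e$. In (\ref{E}), the integral on the right converges for all $s,\tau$ because $\nabla\vw_n$ converges strongly, and the dissipation is weakly lower semicontinuous by (\ref{visc}). Discarding countably many null sets of times, we obtain (\ref{E}) for the limit. This proves Proposition \ref{stab}. \qed

\section{Existence of solutions for a fixed irregular force}\label{e}

Assume that
\begin{equation}\label{data}
0\le\vr_0\in L^\gamma(\Omega),\qquad\int_\Omega\vr_0>0,\qquad\vm_0\in L^r(\Omega;\R^3),\qquad\mathcal E(\vr_0,\vm_0)<\infty .
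\end{equation}
We use the classical existence theorem in the same setting as \cite[Section 3]{FMN}. It is due to \cite{FNP}; see \cite{F04} for general pressure laws, \cite{K} for Lipschitz domains, and \cite{FP} for the integrability of the pressure up to the boundary.

\begin{quote}\itshape
Assume {\rm(\ref{press})} and {\rm(\ref{data})}, and let $\vF\in L^\infty(Q;\R^3)$. Then there is $(\vr,\vu)\in\cY$ satisfying conditions {\rm 1--3} of Section {\rm\ref{wf}} with $\vw=0$, and with $\int_0^\tau\!\int_\Omega\vr\vF\cdot\varphi$ and $\int_s^\tau\!\int_\Omega\vr\vF\cdot\vu$ added to the right sides of {\rm(\ref{M})} and {\rm(\ref{E})}, respectively.
\end{quote}

Suppose first that $\vw\in C^1([0,T];W_0^{1,\infty})$ and $\vw(0)=0$, and take $\vF=\partial_t\vw$. By density, we may test the equation of continuity with $\vw\cdot\varphi$ and with $\frac12|\vw|^2$, and the momentum equation with $\vw$. This gives
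\begin{align*}
\frac{\rm d}{{\rm d}t}\int_\Omega\vr\vw\cdot\varphi&=\int_\Omega\big(\vr\vF\cdot\varphi+\vr\vu\cdot\nabla(\vw\cdot\varphi)\big),\\
\frac{\rm d}{{\rm d}t}\int_\Omega\big(\tfrac12\vr|\vw|^2-\vr\vu\cdot\vw\big)&=\int_\Omega\big(\St(\nabla\vu):\nabla\vw-p(\vr)\Div\vw-\vm\cdot(\vu\cdot\nabla)\vw-\vr\vF\cdot\vu\big),
\end{align*}
where $\vm=\vr(\vu-\vw)$. Both differentiated integrals are continuous in time and vanish at $t=0$. Subtracting the first identity from the classical momentum equation gives (\ref{M}). Adding the second to the classical energy inequality gives (\ref{E}). So $(\vr,\vu)$ is a weak solution for $\vw$.

A general $\vw$ is extended by zero to $t<0$ and mollified in time with kernels supported in $(0,1/n)$. The resulting fields $\vw_n$ are of the kind just considered, $\|\vw_n\|_*\le\|\vw\|_*$, and $\vw_n\to\vw$ in $\cH$. Proposition \ref{stab} gives the following result.

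\begin{Proposition}\label{exist}
Assume {\rm(\ref{press})} and {\rm(\ref{data})}. For every $\vw\in L^\infty_{\rm weak}(0,T;W_0^{1,\infty}(\Omega;\R^3))$ there is a weak solution in the sense of Section {\rm\ref{wf}}.
\end{Proposition}

\section{Problems with random data and forces}\label{ps}

The spaces of data are those of \cite{FMN}. For constants $M>0$ and $E_0$, let
\[
\mathcal{ID}=\Big\{(\vr_0,\vm_0)\in L^\gamma(\Omega)\times L^r(\Omega;\R^3)\ :\ \vr_0\ge0,\ \int_\Omega\vr_0=M,\ \mathcal E(\vr_0,\vm_0)\le E_0\Big\}.
\]
By Fatou's lemma $\mathcal E$ is lower semicontinuous, so $\mathcal{ID}$ is closed. Let $\cW\subset L^\infty_{\rm weak}(0,T;W^{1,\infty}_0(\Omega;\R^3))$ be a complete separable metric space such that
\begin{equation}\label{W}
\vw_n\to\vw\text{ in }\cW\quad\Longrightarrow\quad\sup_n\|\vw_n\|_*<\infty,\ \ \vw_n\to\vw\text{ weakly-$*$ in }L^\infty(0,T;W^{1,\infty}).
\end{equation}
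Then $\cX=\mathcal{ID}\times\cW$ and $\cY$ are Polish spaces. We use the Jankov--von Neumann theorem in the following form \cite[Theorems 18.1 and 21.10]{Ke}.

\begin{quote}\itshape
Let $\cX,\cY$ be Polish spaces, and let $G\subset\cX\times\cY$ be a Borel set that projects onto $\cX$. For every Borel probability measure $\pi$ on $\cX$ there is a Borel map $\sigma:\cX\to\cY$ such that $(\xi,\sigma(\xi))\in G$ for $\pi$-almost all $\xi$.
\end{quote}

Let $G$ consist of all pairs formed by data in $\cX$ and a corresponding weak solution. It projects onto $\cX$ by Proposition \ref{exist}. To see that it is Borel, let $G_N\subset\cZ\times\cY$ be the analogous set for data in $\cZ$ with $\|\vw\|_*\le N$. By Proposition \ref{stab}, each $G_N$ is closed. The map
\[
\iota:\cX\to\cZ,\qquad\iota(\vr_0,\vm_0,\vw)=\big(\vr_0,\vm_0,\mathcal E(\vr_0,\vm_0),\vw\big),
\]
is Borel. Indeed, its third component is lower semicontinuous. Its fourth component is weakly continuous by (\ref{W}), so closed balls of the separable Hilbert space $\cH$ have closed preimages. Therefore
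\[
G=\bigcup_{N=1}^\infty(\iota\times{\rm id})^{-1}(G_N)
\]
is Borel. Given a random variable $\xi$ in $\cX$, let $\pi$ be its law and set $(\vr,\vu)=\sigma(\xi)$. This proves the main theorem.

\begin{Theorem}[Feireisl, Maslowski and Novotn\'y]\label{main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $p$ satisfy {\rm(\ref{press})}, and let $\cW\subset L^\infty_{\rm weak}(0,T;W^{1,\infty}_0(\Omega;\R^3))$ be a complete separable metric space satisfying {\rm(\ref{W})}. Let $(\vr_0,\vm_0,\vw)$ be a random variable in $\mathcal{ID}\times\cW$, defined on a probability space $(\mathcal O,\mathcal F,\mu)$.

Then there is a random variable
\[
(\vr,\vu):\mathcal O\to C([0,T];L^1(\Omega))\times L^2(0,T;W_0^{1,2}(\Omega;\R^3))
\]
that is $\mu$-almost surely a weak solution of {\rm(\ref{p1}--\ref{p3})} in the sense of Section {\rm\ref{wf}}.
\end{Theorem}

\begin{Remark}
The hypotheses do not guarantee that convergence in $\cX$ entails convergence of the initial energies or strong convergence of the forces. This is why we show that $G$ is Borel rather than closed. No topology on $\mathcal O$ is needed. As in \cite{FMN}, the solution is not asserted to be adapted to a filtration.
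\end{Remark}

\section{Applications}\label{a}

Let $V$ be a separable Banach space continuously embedded in $W_0^{1,\infty}(\Omega;\R^3)$, for example $W^{j,a}\cap W_0^{1,1}(\Omega;\R^3)$ with $1<a<\infty$ and $j>1+3/a$. The Skorokhod space $\cW=D([0,T];V)$ is Polish, and every process in $V$ with c\`adl\`ag paths is a random variable in $\cW$, see \cite[Chapter 3]{EK}. A convergent sequence in $\cW$ is uniformly bounded in $V$ and converges at all but countably many times, so (\ref{W}) holds. (Two paths that differ only at $T$ define the same force. This is harmless, since Section \ref{ps} does not require $\iota$ to be injective.)

Theorem \ref{main} therefore applies to every such process. In particular, it covers the c\`adl\`ag modification of any L\'evy process in $V$, which is the example treated in \cite[Section 5]{FMN}.

\begin{thebibliography}{99}

\bibitem{BT} A. Bensoussan, R. Temam, \'Equations stochastiques du type Navier--Stokes, \emph{J. Funct. Anal.} 13 (1973), 195--222.

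\bibitem{BH} D. Breit, M. Hofmanov\'a, Stochastic Navier--Stokes equations for compressible fluids, \emph{Indiana Univ. Math. J.} 65 (2016); arXiv:1409.2706.

\bibitem{BJ} D. Bresch, P.-E. Jabin, Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor, \emph{Ann. of Math.} 188 (2018), 577--684.

\bibitem{CMZ} N. Chaudhuri, P. B. Mucha, E. Zatorska, A new construction of weak solutions to compressible Navier--Stokes equations, arXiv:2211.12189.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{EK} S. N. Ethier, T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{F01} E. Feireisl, On compactness of solutions to the compressible isentropic Navier--Stokes equations when the density is not square integrable, \emph{Comment. Math. Univ. Carolin.} 42 (2001), 83--98.

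\bibitem{F04} E. Feireisl, \emph{Dynamics of Viscous Compressible Fluids}, Oxford University Press, 2004.

\bibitem{FMN} E. Feireisl, B. Maslowski, A. Novotn\'y, Compressible fluid flows driven by stochastic forcing, \emph{J. Differential Equations} 254 (2013), 1342--1358; arXiv:1206.0838.

\bibitem{FN} E. Feireisl, A. Novotn\'y, \emph{Singular Limits in Thermodynamics of Viscous Fluids}, Birkh\"auser, 2009.

\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.

\bibitem{FP} E. Feireisl, H. Petzeltov\'a, On integrability up to the boundary of the weak solutions of the Navier--Stokes equations of compressible flow, \emph{Comm. Partial Differential Equations} 25 (2000), 755--767.

\bibitem{HPZ} G. Hong, H. Peng, C. Zhu, Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$, arXiv:2611.25843.

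\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{K} P. Kuku\v cka, On the existence of finite energy weak solutions to the Navier--Stokes equations in irregular domains, \emph{Math. Methods Appl. Sci.} 32 (2009), 1428--1451.

\bibitem{L} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LZ} Y. Liu, P. Zhang, Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations, arXiv:2611.27830.

\bibitem{S} S. Smith, Random perturbations of viscous compressible fluids: global existence of weak solutions, arXiv:1504.00951.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Y} C. Yu, Endpoint compactness and finite-energy weak solutions for the 2D isothermal compressible Navier--Stokes, arXiv:2610.12387.

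\end{thebibliography}

\end{document}
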